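\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{proof}{\noindent{\bf Proof.}\ }{\hfill$\blacksquare$\bigskip}

\newcommand{\items}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Online maximin share allocations with subadditive and XOS valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the allocation of $m$ indivisible goods to $n$ agents who arrive one at a time and must be served on arrival. The valuations are chosen by an oblivious adversary. The goal is that, with good probability, all agents simultaneously receive a large fraction of their maximin share (MMS).

For XOS valuations, the best achievable fraction was known to lie between $\Omega(\frac{1}{\log n})$ and $O(\frac{1}{\log\log n})$. We show that it is $\Theta(\frac{1}{\log\log n})$. For subadditive valuations we achieve $\Omega(\frac{1}{\log\log m})$, which is optimal as a function of $m$, and also $\Omega(\frac{1}{\log n})$ for every $m$. Our algorithms succeed with probability $1-o(1)$.
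\end{abstract}

\section{Introduction}

A set $\items$ of $m$ indivisible goods is to be divided among $n$ equally entitled agents. The goods and the number $n$ are known in advance, but the agents arrive one by one. When agent $t$ arrives we learn her valuation $v_t$, and must irrevocably give her a bundle of goods that are still free. We would like every agent to receive at least an $\alpha$ fraction of her maximin share (MMS), for $\alpha$ as large as possible. (Definitions appear in Sections~\ref{sec:valuations} and~\ref{sec:model}.)

Deterministic algorithms guarantee nothing here. If the first agent values a huge number of goods equally, she must be given at least $n$ of them, and the second agent may care only about $n$ of the goods that were just given away. Randomization changes the picture. Chawla, Huang, Kulkarni, Mehta and Shahkar~\cite{CHKMS26} showed that against an oblivious adversary, a constant $\alpha$ is achievable with constant probability if valuations are submodular. For XOS valuations they achieved $\alpha=\Omega(\frac{1}{\log n})$, and proved that $\alpha=\frac{2}{\log\log n}$ cannot be achieved with constant probability.

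Our main result closes this exponential gap: the right ratio for XOS valuations is $\Theta(\frac{1}{\log\log n})$. The same algorithm handles subadditive valuations, for which it determines the optimal dependence on $m$.

One step of our algorithm parallels an idea of Feige and Grinberg~\cite{FG25}, from their proof that $\frac16$-APS allocations exist offline for XOS valuations and arbitrary entitlements. The usual treatment of a valuable item is to give it to an agent who wants it and recurse, and this is invalid when entitlements differ. They instead sort the bundles of an agent's share partition into those that can be replaced by one valuable item and those that consist of small items. The relative weight of the two kinds determines which kind she receives. The harm done to other agents is limited because a random bundle of either kind is unlikely to contain any given item.

In the online problem the usual treatment fails for another reason: when early agents are served, we do not know which items are valuable to late agents. We apply a similar sorting, but to a deterministic plan rather than to the actual allocation. This fixes the role of every agent independently of our random choices.

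It then remains to resolve conflicts among agents who need many small items. If each of them claims a random bundle, some items are claimed $\frac{\log n}{\log\log n}$ times. We let each agent also sample an independent copy of the past, and claim an item only if it has no more claims in the real past than in the copy. Symmetry and subadditivity allow her to keep half of the value, and the probability that an item has $j$ claims becomes doubly exponentially small in $j$.

\subsection{Classes of valuation functions}
\label{sec:valuations}

A valuation is a function $v:2^{\items}\to\mathbb{R}_{\ge0}$ with $v(\emptyset)=0$ and $v(S)\le v(T)$ whenever $S\subseteq T$. We write $v(e)$ for $v(\{e\})$, and use the following classes, each contained in the next.
\begin{itemize}
\item Additive: $v(S)=\sum_{e\in S}v(e)$ for all $S$.
\item XOS: $v$ is the pointwise maximum of finitely many additive valuations.
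\item Subadditive: $v(S\cup T)\le v(S)+v(T)$ for all $S$ and $T$.
\end{itemize}

\subsection{Share based fairness with online arrivals}
\label{sec:model}

\begin{definition}
The {\em maximin share}~\cite{Budish11} of an agent with valuation $v$ is the maximum of $\min_j v(P_j)$ over all partitions $(P_1,\ldots,P_n)$ of $\items$. A maximizing partition is an {\em MMS partition}.
\end{definition}

\begin{definition}
The {\em anyprice share} (APS)~\cite{BEF21} of an agent with valuation $v$ and entitlement $b$ is the largest $z$ for which there is a distribution over bundles of value at least $z$ that includes each item with probability at most $b$.
\end{definition}

An online algorithm knows $\items$, $n$ and the class of valuations. The adversary is {\em oblivious}: it knows the algorithm, but fixes $v_1,\ldots,v_n$ before any random choice is made. The algorithm chooses the bundle $A_t$ of agent $t$ after seeing $v_1,\ldots,v_t$, and the bundles must be disjoint. The allocation is {\em $\alpha$-MMS} if for every $t$, the value $v_t(A_t)$ is at least $\alpha$ times the MMS of agent $t$. Leftover items can be given to the last agent. We place no limit on computation.

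\subsection{Our results}

Throughout, $n,m\ge2$, logarithms are in base~2, and asymptotic notation hides absolute constants.

\begin{theorem}
\label{thm:XOS}
For every $\delta\in(0,1)$ there is an online algorithm for XOS valuations that, with probability at least $1-\delta$, produces an $\alpha$-MMS allocation with
$$\alpha=\Omega\left(\frac{1}{\log\log n+\delta^{-2}}\right).$$
\end{theorem}

Taking $\delta=(\log\log n)^{-1/2}$ gives the ratio $\Omega(\frac{1}{\log\log n})$ with probability $1-o(1)$. This matches the impossibility result of~\cite{CHKMS26} up to a constant factor.

\begin{theorem}
\label{thm:subadditive}
For every $\delta\in(0,1)$ there is an online algorithm for subadditive valuations that, with probability at least $1-\delta$, produces an $\alpha$-MMS allocation with
$$\alpha=\Omega\left(\frac{1}{\min\{\log n,\ \log\log m\}+\delta^{-2}}\right).$$
\end{theorem}

These theorems have the following consequences.
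\begin{itemize}
\item The ratio $\Omega(\frac1{\log n})$, previously known for XOS valuations, holds for all subadditive valuations.
\item If $m$ is at most quasi-polynomial in $n$, then subadditive valuations admit the ratio $\Omega(\frac1{\log\log n})$ as well.
\item Both theorems also hold with respect to the APS with entitlement $\frac1n$, because for subadditive valuations this share is at most five times the MMS~\cite[Appendix A]{FG25}.
\end{itemize}

The $\frac{1}{\log\log n}$ barrier is due to~\cite{CHKMS26}. To conclude that Theorem~\ref{thm:subadditive} is tight in $m$, we need this barrier on instances with few items, and so we prove the following version.

\begin{theorem}
\label{thm:negative}
For every sufficiently large $n$ there are $m$ and
$$\ell=(1-o(1))\log\log n=(1-o(1))\log\log m$$
such that every online algorithm has an instance with $n$ XOS agents and $m$ items on which it produces a $\frac2\ell$-MMS allocation with probability $o(1)$.
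\end{theorem}

Our method for resolving conflicts applies also to unequal entitlements, if an item may be given to several agents. We prove this first, as it is the simplest use of the method.

\begin{theorem}
\label{thm:multi}
Suppose that agents with subadditive valuations reveal on arrival also their entitlements, which are fixed in advance and sum to at most~1. For every $\delta\in(0,1)$ there is an online algorithm that, with probability at least $1-\delta$, gives every agent at least half of her APS, and gives every item to $O(\log\log m+\delta^{-1})$ agents.
\end{theorem}

We do not optimize constants, and we do not claim that our algorithms run in polynomial time. For subadditive valuations and unrestricted $m$, the optimal dependence on $n$ remains open between $\frac1{\log n}$ and $\frac1{\log\log n}$.

\subsection{Related work}

MMS guarantees for arriving agents were studied by Kulkarni, Mehta and Shahkar~\cite{KMS25}, for additive valuations that come from a known list of types. The closest work to ours is~\cite{CHKMS26}, which also serves agents either by a single item or by a random sample. Its $\Omega(\frac1{\log n})$ guarantee for XOS valuations fails with probability $O(\frac1{\log n})$. At that particular ratio, this failure probability is smaller than the one in Theorem~\ref{thm:XOS}; our improvement is in the ratio. For subadditive valuations, combining~\cite{CHKMS26} with the approximation of subadditive functions by XOS functions~\cite{BR11} gives the ratio $\Omega(\frac{1}{\log n\log m})$. We know of no better earlier online bound.

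Offline, XOS valuations admit a constant fraction of the MMS~\cite{GHSSY22,FG25}, so the factor $\log\log n$ is precisely the cost of online arrival. For subadditive valuations, the offline ratios $\Omega((\log\log n)^{-2})$~\cite{SS25} and $\Omega(\frac1{\log\log n})$~\cite{Feige25} were obtained by first giving each item to a few agents and then removing the overlaps (see~\cite{LS26} for later work). We follow this two stage pattern, but must carry out both stages without knowing future valuations.

Two further ideas are borrowed. Comparing with an independent copy and invoking subadditivity is the argument behind the price of anarchy bound of~\cite{FFGL13} and the mirror lemma of Correa and Cristi~\cite{CC23}. The prophet inequalities of~\cite{DKL20,CC23} assume that the distributions of future agents are known, whereas we simulate only the past. The doubly exponential decay is proved by a layered induction, as for the power of two choices~\cite{ABKU99}. The new ingredients are the combination of these ideas into an online rule that serves {\em every} agent (Section~\ref{sec:counters}), and the removal of overlaps at a loss that is only linear in the number of claims per item (Section~\ref{sec:main}).

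\section{Preliminaries}

Agents whose MMS is~0 receive nothing and are ignored. We scale the valuations of the other agents so that their MMS is~1.

We need a lower tail bound for random subsets. Sharper concentration results for subadditive functions are known (see~\cite{FH25}), but the following elementary bound suffices.

\begin{lemma}
\label{lem:thin}
Let $f$ be a subadditive valuation over a set $S$, with $f(S)\ge\frac14$ and $f(e)<\alpha$ for all $e\in S$. Let $R$ contain each item of $S$ independently with probability at least $p\in(0,1]$. Then for every integer $K\ge1$,
$$\Pr[f(R)<\alpha]\le\left(\frac{16K\alpha}{p}\right)^K.$$
\end{lemma}

\begin{proof}
Consider first $K=1$. By monotonicity we may assume that all inclusion probabilities equal $\frac1s$, where $s=\lceil\frac1p\rceil\le\frac2p$. Then $R$ is distributed as one part of a uniformly random partition of $S$ into $s$ parts, and subadditivity gives $E[f(R)]\ge\frac1{4s}\ge\frac p8$.

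Let $x=\Pr[f(R)\ge\alpha]$, and assume $x<1$. Scan $S$ in a fixed order and put the items of $R$ into a block. When the value of the block reaches $\alpha$, close it and start a new one. Let $J$ be the number of closed blocks. A closed block has value below $2\alpha$, so $f(R)\le2\alpha J+\alpha$. Whenever a block is started, the unscanned items are independent of the scanned ones, so by monotonicity the block is closed with conditional probability at most $x$. Hence $E[J]\le\frac{x}{1-x}$ and $E[f(R)]\le\frac{2\alpha}{1-x}$. The two bounds on $E[f(R)]$ give $1-x\le\frac{16\alpha}{p}$.

For general $K$, couple $R$ so that it contains $K$ independent random sets, each with inclusion probability $\frac pK$. If $f(R)<\alpha$, then each of them has value below $\alpha$.
\end{proof}

\section{Comparing with a simulated past}
\label{sec:counters}

In this section we describe our rule for limiting the number of claims on an item, and use it to prove Theorem~\ref{thm:multi}.

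\subsection{The counter process}

A {\em counter vector} is a function $c:\items\to\mathbb{Z}_{\ge0}$. For a bundle $B$ and counter vectors $c,c'$, let
$$B[c,c']=\{e\in B: c(e)\le c'(e)\}.$$
As $B[c,c']\cup B[c',c]=B$, every subadditive valuation $f$ satisfies
\begin{equation}
\label{eq:mirror}
\max\{f(B[c,c']),\ f(B[c',c])\}\ge\tfrac12f(B).
\end{equation}

Fix an even integer $L\ge100$. Some of the agents are {\em participants}. Each participant $t$ has a weight $w_t>0$ and a relation ``$c'$ {\em suits} $c$'' on counter vectors. The set of participants, the weights and the relations do not depend on random choices, and become known online. We require:
\begin{itemize}
\item $\sum_tw_t\le8$.
\item For every participant and all $c,c'$ (possibly equal), $c'$ suits $c$ or $c$ suits $c'$.
\end{itemize}

The counters are part of a randomized online algorithm, and start at~0. The algorithm may halt at any time, after which the counters do not change. Let $c_t$ be the counter vector when $t$ arrives, and let $c^*$ be the final counter vector. Both are defined also in runs that halt.

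Let $\mu_t$ be the distribution of $c_t$ over all random choices of the algorithm. Because the adversary is oblivious, $\mu_t$ is determined by the input seen so far, and so the algorithm can use it when serving $t$. For participant $t$ define
$$\theta_t=\mu_t(\{c': c'\mbox{ suits }c_t\}).$$
This is a function of $c_t$. It is positive, because $c_t$ suits itself.

\medskip
\noindent{\bf Counter process (participant $t$, if the algorithm has not halted):}
\begin{enumerate}
\item If $\sum_{s\le t}w_s/\sqrt{\theta_s}>L$, where $s$ ranges over participants, halt.
\item Using fresh randomness, draw $c'_t$ from $\mu_t$, conditioned on $c'_t$ suiting $c_t$.
\item Either halt or choose a bundle $B_t$. Any rule may be used, provided that given everything so far (including $c'_t$), each item is in $B_t$ with probability at most $w_t$. Add~1 to the counter of every item in $B_t[c_t,c'_t]$.
\end{enumerate}

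The conditioning in step~2 will ensure that every participant is served, but it distorts the distribution of $c'_t$ when $\theta_t$ is small. Step~1 bounds the total distortion.

\begin{lemma}
\label{lem:counters}
The counter process has the following properties.
\begin{enumerate}
\item It halts in step~1 with probability at most $\frac{24}{L}$.
\item Let $W(e)\le8$ be the total weight of participants who might choose a bundle containing $e$. Conditioned on any outcome of the random choices made before the first arrival, $\Pr[c^*(e)\ge j]\le W(e)^j/j!$ for every $j\ge1$.
\item $\Pr[c^*(e)\ge L]\le L^{-2}\cdot2^{-2^{L/4}}$ for every item $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
For item~1, fix a participant $t$ and $x>0$. Let $D$ be the set of values of $c_t$ for which $\theta_t\le x$, and draw $c,c'$ independently from $\mu_t$. One of them suits the other, so by symmetry
$$\mu_t(D)^2=\Pr[c,c'\in D]\le2\Pr[c\in D\mbox{ and }c'\mbox{ suits }c]\le2x\,\mu_t(D).$$
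Thus $\Pr[\theta_t\le x]\le2x$, and
$$E[\theta_t^{-1/2}]\le\int_0^\infty\min\{1,2u^{-2}\}\,du=2\sqrt2<3.$$
The sum of $w_t/\sqrt{\theta_t}$ over all participants therefore has expectation at most~24. Markov's inequality gives item~1.

For item~2, any $j$ given participants all choose bundles containing $e$ with probability at most the product of their weights. Summing over sets of $j$ participants gives at most $W(e)^j/j!$.

For item~3, let $F_j=\max_e\Pr[c^*(e)\ge j]$. We claim that
\begin{equation}
\label{eq:recursion}
F_{j+1}\le L\cdot F_j^{3/2}.
\end{equation}
Let $I_t$ indicate that participant $t$ reaches step~2. She raises the counter of $e$ from $j$ to $j+1$ only if $I_t=1$, $c_t(e)=j$, $c'_t(e)\ge j$ and $e\in B_t$. Counters never decrease, so $\mu_t(\{c':c'(e)\ge j\})\le F_j$. Hence, given the history before step~2, the probability that $c'_t(e)\ge j$ is at most $\min\{1,F_j/\theta_t\}\le\sqrt{F_j/\theta_t}$. It follows that
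$$\Pr[c^*(e)\ge j+1]\le\sqrt{F_j}\cdot E\Big[\sum_tI_t\cdot\mathbf{1}[c_t(e)=j]\cdot\frac{w_t}{\sqrt{\theta_t}}\Big].$$
The sum inside the expectation is at most $L$ in every run, by step~1, and it is~0 unless $c^*(e)\ge j$. This proves~(\ref{eq:recursion}).

Put $G_j=L^2F_j$, so that $G_{j+1}\le G_j^{3/2}$. By item~2 and the bound $j!\ge(j/3)^j$, we have $F_{L/2}\le(48/L)^{L/2}\le2^{-L/2}$, and hence $G_{L/2}\le\frac12$. After $L/2$ further steps, $G_L\le2^{-(3/2)^{L/2}}\le2^{-2^{L/4}}$.
\end{proof}

\subsection{Allowing copies of items}

We now prove Theorem~\ref{thm:multi}.

\medskip
\begin{proof}
Let $L$ be the smallest even integer that is at least $100+4\log\log m+\frac{25}{\delta}$. Every agent $t$ participates, with $w_t=2b_t$, where $b_t$ is her entitlement. Fix a distribution $\lambda_t$ over bundles that certifies her APS. Call a bundle $B$ {\em strong} for $(c,c')$ if $v_t(B[c,c'])\ge\frac12v_t(B)$. Say that $c'$ suits $c$ if the bundles that are strong for $(c,c')$ have probability at least $\frac12$ under $\lambda_t$. By~(\ref{eq:mirror}), one of any two counter vectors suits the other.

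In step~3, draw $B_t$ from $\lambda_t$ conditioned on being strong for $(c_t,c'_t)$. Each item is in $B_t$ with probability at most $2b_t$. The agent receives $B_t[c_t,c'_t]$, which is worth at least half of her APS. Item $e$ is given to exactly $c^*(e)$ agents. By Lemma~\ref{lem:counters}, the probability that the process halts or that some counter reaches $L$ is at most $\frac{24}{L}+m\cdot L^{-2}m^{-2}\le\delta$.
\end{proof}

\section{Approximate MMS allocations}
\label{sec:main}

In this section we prove Theorems~\ref{thm:XOS} and~\ref{thm:subadditive}. Set $Q=n$ in the XOS case, and $Q=\min\{m,(n+1)^n\}$ in the subadditive case. Both theorems follow from the next lemma, by choosing $L=\Theta(\log\log Q+\delta^{-2})$.

\begin{lemma}
\label{lem:main}
For every even integer $L\ge100+4\log\log Q$ there is an online algorithm that produces an $\alpha$-MMS allocation, with $\alpha=2^{-16}/L$, with probability $1-O(L^{-1/2})$.
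\end{lemma}

\subsection{Single-item agents and sampling agents}

We first build a {\em plan}. It is computed online and uses no randomness. The plan maintains a set of {\em planned items}, initially empty. Let $Z_t$ be this set when agent $t$ arrives, and put
$$N_t=n-|Z_t|,\qquad k_t=\lceil N_t/2\rceil.$$
An item $e$ is {\em large} for agent $t$ if $v_t(e)\ge\alpha$. At least $N_t$ bundles of her MMS partition are disjoint from $Z_t$. As in~\cite{FG25}, we sort these bundles according to whether they contain a large item.
\begin{itemize}
\item If at least $k_t$ of them do, then $t$ is a {\em single-item agent}. Her {\em list} consists of $k_t$ distinct large items outside $Z_t$, in a fixed order. The first of them, $z_t$, becomes a planned item.
\item Otherwise, $t$ is a {\em sampling agent}. Fix a family $\cB_t$ of $k_t$ bundles of her MMS partition that are disjoint from $Z_t$ and contain no large item.
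\end{itemize}

Let $r$ be the total number of sampling agents. (The algorithm need not know $r$.) Each single-item agent adds one planned item, so for every $t$,
\begin{equation}
\label{eq:N}
N_t\ge r+|\{s\ge t: s\mbox{ is a single-item agent}\}|.
\end{equation}
In particular, $r\le N_t\le2k_t$, and the sum of $1/N_t$ over sampling agents is at most~1.

For every sampling agent $t$ and every $B\in\cB_t$, fix a valuation $f_B$ over $B$ as follows. In the subadditive case, $f_B$ is the restriction of $v_t$ to $B$. In the XOS case, take an additive valuation that is at most $v_t$ and equals $v_t$ on the set $B$, and scale it down so that $f_B(B)=1$. In both cases $f_B$ is subadditive, $f_B\le v_t$, $f_B(B)\ge1$, and $f_B(e)<\alpha$ for every $e\in B$.

The participants of the counter process are the sampling agents, with weights $w_t=4/k_t\le8/N_t$. These weights sum to at most~8. For agent $t$, we say that $c'$ suits $c$ if at least $k_t/2$ bundles $B\in\cB_t$ satisfy $f_B(B[c,c'])\ge\frac12$. By~(\ref{eq:mirror}), one of any two counter vectors suits the other.

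\subsection{The algorithm}

Each item gets a random color, which specifies which of its claimants will receive it. For $1\le i\le L$, let
$$\rho_i=\frac{1}{32\sqrt{iL}},\qquad\mbox{so that}\qquad\sum_{i\le j}\rho_i\le\frac1{16}\sqrt{\frac jL}\quad\mbox{for }j\le L.$$

\noindent{\bf Online algorithm:}
\begin{enumerate}
\item Before the first arrival, give every item $e$ an independent color $\chi(e)$. It equals $i\in\{1,\ldots,L\}$ with probability $\rho_i$, and equals~0 otherwise.
\item A single-item agent receives the first free item on her list. If there is none, halt.
\item For a sampling agent $t$, execute steps~1 and~2 of the counter process. For each $B\in\cB_t$, let
$$S_B=B[c_t,c'_t],\qquad P_B=\{e\in S_B:\chi(e)=c_t(e)+1\}.$$
Call $B$ {\em usable} if all items of $P_B$ are free and $f_B(P_B)\ge\alpha$.
\begin{enumerate}
\item If fewer than $k_t/4$ bundles are usable, halt.
\item Otherwise, choose a usable bundle $B_t$ uniformly at random. Give $P_{B_t}$ to agent $t$, and add~1 to the counters of all items of $S_{B_t}$.
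\end{enumerate}
\end{enumerate}

The bundles of $\cB_t$ are disjoint, so each item is in $B_t$ with conditional probability at most $4/k_t=w_t$. Hence Lemma~\ref{lem:counters} applies. If the algorithm never halts, then the allocation is $\alpha$-MMS. If $r=0$, every single-item agent receives her planned item and the algorithm never halts. We therefore assume that $r\ge1$.

\subsection{The analysis}

We use the following notation.
\begin{itemize}
\item $N'_t=\min\{N_t,L\}$.
\item $H=\{e:c^*(e)\ge L\}$.
\item $h$ is the number of items of the complete plan that sampling agents receive during the run.
\item A bundle $B\in\cB_t$ is {\em unlucky} if $f_B(\{e\in S_B:c_t(e)<L\})\ge\frac14$ and yet $f_B(P_B)<\alpha$.
\end{itemize}

We consider five bad events.
\begin{enumerate}
\item[$E_1$:] The algorithm halts in step~1 of the counter process.
\item[$E_2$:] $f_B(B\cap H)>\frac14$ for some sampling agent $t$ and some $B\in\cB_t$.
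\item[$E_3$:] $h\ge r/16$.
\item[$E_4$:] For some single-item agent $t$, at least $k_t/2$ items on her list have a color in $\{1,\ldots,N'_t\}$.
\item[$E_5$:] Some sampling agent $t$ draws $c'_t$ and has at least $k_t/8$ unlucky bundles.
\end{enumerate}

\begin{lemma}
\label{lem:nohalt}
If none of the bad events occurs, then the algorithm does not halt.
\end{lemma}

\begin{proof}
Suppose that all agents before $t$ were served. We show that $t$ is served too.

Every item $z_s\in Z_t$ is already allocated, because agent $s$ takes it if it is free. The single-item agents hold exactly $|Z_t|$ items. Consequently, the number of items that they hold outside $Z_t$ equals the number of items of $Z_t$ that are held by sampling agents. This number is at most
\begin{equation}
\label{eq:extras}
h<r/16\le k_t/8.
\end{equation}

Suppose that $t$ is a single-item agent. Her list is disjoint from $Z_t$, so by~(\ref{eq:extras}) fewer than $k_t/8$ of its items are held by single-item agents. A counter is at most $r-1$ when a sampling agent arrives. Hence every item held by a sampling agent has a color between~1 and $\min\{r,L\}\le N'_t$. As $E_4$ does not occur, fewer than $k_t/2$ items on the list are held by sampling agents. Some item on the list is therefore free.

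Suppose that $t$ is a sampling agent. As $E_1$ does not occur, she draws $c'_t$, and then at least $k_t/2$ of her bundles satisfy $f_B(S_B)\ge\frac12$. As $E_2$ does not occur, subadditivity shows that each of these bundles satisfies $f_B(\{e\in S_B:c_t(e)<L\})\ge\frac14$. Fewer than $k_t/8$ of them are unlucky. By~(\ref{eq:extras}), fewer than $k_t/8$ of them contain an item held by a single-item agent. Finally, no item of $P_B$ is held by a sampling agent, since every item $e$ so held satisfies $c_t(e)\ge\chi(e)$. Thus more than $k_t/4$ bundles are usable.
\end{proof}

\begin{lemma}
\label{lem:overflow}
$\Pr[E_1]\le24/L$ and $\Pr[E_2]\le4/L^2$.
\end{lemma}

\begin{proof}
The first bound is item~1 of Lemma~\ref{lem:counters}. Since $2^{L/4}\ge2\log Q$, item~3 of that lemma gives $\Pr[e\in H]\le(LQ)^{-2}$ for every item $e$.

In the XOS case, $f_B$ is additive with $f_B(B)=1$, so $E[f_B(B\cap H)]\le(Ln)^{-2}$. Apply Markov's inequality, and take a union bound over the at most $n^2$ pairs $(t,B)$.

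In the subadditive case, say that two items have the same {\em type} if for every sampling agent $t$, they lie in the same bundle of $\cB_t$ or both lie in none. There are at most $Q$ types. By induction on $t$, every vector in the support of $\mu_t$ is constant on each type. Indeed, if this holds for $c_t$ and $c'_t$, then $S_{B_t}$ is a union of types. The same argument applies to $c^*$. Hence $H$ is a union of types, and $\Pr[H\neq\emptyset]\le Q\cdot(LQ)^{-2}$.
\end{proof}

\begin{lemma}
\label{lem:singles}
$\Pr[E_3]=O(L^{-1/2})$ and $\Pr[E_4]=O(L^{-1/2})$.
\end{lemma}

\begin{proof}
Let $s$ be a single-item agent, and let $W_s\le8$ be the total weight of the sampling agents who precede her. Only these agents can choose a bundle that contains $z_s$. A sampling agent receives $z_s$ only if $c^*(z_s)\ge\chi(z_s)\ge1$. By item~2 of Lemma~\ref{lem:counters}, which holds conditioned on the coloring, this has probability at most
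$$\sum_{i=1}^L\rho_i\frac{W_s^i}{i!}\le\rho_1\exp(8)\,W_s.$$
By~(\ref{eq:N}), at most $N_t$ single-item agents follow a sampling agent $t$. Hence $\sum_sW_s\le\sum_tw_tN_t\le8r$, and $E[h]\le8\exp(8)\rho_1r$. Markov's inequality gives $\Pr[E_3]\le4\exp(8)/\sqrt L$.

For $E_4$, an item has a color in $\{1,\ldots,N'_t\}$ with probability at most $\frac1{16}\sqrt{N'_t/L}$. The list of agent $t$ does not depend on the colors. So she causes $E_4$ with probability at most
$$2^{k_t}\left(\frac1{16}\sqrt{\frac{N'_t}{L}}\right)^{\lceil k_t/2\rceil}\le2^{-k_t}\sqrt{\frac{N_t}{L}}\le2^{-N_t/2}\sqrt{\frac{N_t}{L}}.$$
Different single-item agents have different values of $N_t$, and $\sum_{N\ge1}2^{-N/2}\sqrt N$ converges.
\end{proof}

The event $E_5$ needs more care. Earlier agents looked at the colors when choosing their bundles, so the counters are correlated with the colors. We show that this inflates probabilities by a factor of at most $4^r$. Agent $t$ has at least $r/2$ disjoint bundles, which is enough to absorb this factor.

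\begin{lemma}
\label{lem:unlucky}
$\Pr[E_5]=O(L^{-1/2})$.
\end{lemma}

\begin{proof}
Fix a sampling agent $t$. For a run in which she draws $c'_t$, its {\em record} $\tau$ consists of $c'_t$ and the pairs $(c'_s,B_s)$ of all sampling agents $s<t$. We consider only records of positive probability. The record determines $c_s$ for all $s\le t$, and hence the sets $S_B$ for $B\in\cB_t$.

Let $q_s(\cdot\mid c_s)$ be the distribution from which $c'_s$ is drawn, and define
$$\pi(\tau)=q_t(c'_t\mid c_t)\prod_{s<t}\frac{q_s(c'_s\mid c_s)}{k_s},$$
where $s$ ranges over sampling agents. This quantity does not involve the realized coloring. Summing out the entries of $\tau$ from last to first gives $\sum_\tau\pi(\tau)\le1$. Agent $s$ chooses any given bundle with conditional probability at most $4/k_s$. So for every coloring $\chi$,
\begin{equation}
\label{eq:density}
\Pr[\tau\mid\chi]\le4^r\pi(\tau).
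\end{equation}

Now fix $\tau$, and let $\mathcal{C}_\tau$ be the set of colorings under which at least $k_t/8$ bundles of $\cB_t$ are unlucky for this record. We bound $\Pr[\chi\in\mathcal{C}_\tau]$ under the original product distribution of the colors. An item $e\in S_B$ with $c_t(e)<L$ has $c_t(e)+1\le N'_t$, so it lies in $P_B$ with probability at least $\rho_{N'_t}$. Apply Lemma~\ref{lem:thin} with $K=48$ and $p=\rho_{N'_t}$. Here $16K\alpha/p=\frac38\sqrt{N'_t/L}$, so each bundle is unlucky with probability at most
$$\beta=2^{-48}\sqrt{N'_t/L}.$$
The bundles are disjoint, so these events are independent, and
$$\Pr[\chi\in\mathcal{C}_\tau]\le2^{k_t}\beta^{\lceil k_t/8\rceil}\le2^{-5k_t}\sqrt{N_t/L}.$$

By~(\ref{eq:density}) and the inequality $r\le2k_t$, agent $t$ causes $E_5$ with probability
$$\sum_\tau\sum_{\chi\in\mathcal{C}_\tau}\Pr[\chi]\Pr[\tau\mid\chi]\le4^r\,2^{-5k_t}\sqrt{\frac{N_t}{L}}\le2^{-N_t/2}\sqrt{\frac{N_t}{L}}.$$
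This is $O\big(\frac{1}{N_t\sqrt L}\big)$, and the sum of $1/N_t$ over sampling agents is at most~1.
\end{proof}

Lemmas~\ref{lem:nohalt}--\ref{lem:unlucky} show that the algorithm halts with probability $O(L^{-1/2})$. This proves Lemma~\ref{lem:main}, and with it Theorems~\ref{thm:XOS} and~\ref{thm:subadditive}.

\section{A negative example with few items}

In this section we prove Theorem~\ref{thm:negative}.

\medskip
\begin{proof}
Let $\ell$ be the largest integer with $\ell^{2^{\ell+1}}\le n$, and let $m=n^{\ell+1}$. Then $\ell$ has the asymptotics stated in the theorem. We describe a random instance that does not depend on the algorithm, and show that every algorithm succeeds on it with probability $o(1)$. Averaging then gives a fixed instance.

There are $\ell$ stages. Stage $j$ has $u_j=\ell^{2^{j+1}-4}$ disjoint {\em regions} of $n^{\ell+2-j}$ items each. The only region of stage~1 is $\items$. In stage $j$ we do the following for each region.
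\begin{itemize}
\item Partition it uniformly at random into $n$ {\em cells} of equal size. Each cell has at least $n$ items.
\item Let $g_j=\lfloor\frac{n}{\ell u_j}\rfloor\ge\frac{n}{2\ell u_j}$ agents arrive, each with the XOS valuation $v(S)=\max_C|S\cap C|$, where $C$ ranges over the cells of the region. Their MMS equals the size of a cell.
\item If $j<\ell$, choose $\ell^4u_j\le n$ of its cells uniformly at random to be regions of stage $j+1$. (Note that $u_{j+1}=\ell^4u_j^2$.)
\end{itemize}
At most $n$ agents arrive in this way. The remaining agents come last and have zero valuations.

Call a region of stage $j$ {\em heavy} if at least a $\frac{3(j-1)}{2\ell}$ fraction of it is allocated when the stage begins. The region of stage~1 is heavy. Suppose that stage $j$ has a heavy region, and fix one before the partitions of this stage are drawn. By Hoeffding's inequality for sampling without replacement~\cite{Hoeffding63}, except with probability $n\exp(-\frac{n}{2\ell^2})$, each of its cells begins the stage with an allocated fraction of at least $\frac{3(j-1)}{2\ell}-\frac1{2\ell}$.

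Suppose that this holds, and that all $g_j$ agents of the region receive $\frac2\ell$ of their MMS. Each of them takes at least a $\frac2\ell$ fraction of some cell, and one cell can serve at most $\frac\ell2$ agents in this way. So at least $\frac{2g_j}{\ell}\ge\frac{n}{\ell^2u_j}$ cells end the stage with an allocated fraction of at least $\frac{3j}{2\ell}$.

For $j=\ell$ this is impossible. For $j<\ell$, the regions of the next stage are chosen independently of the allocation so far. They miss all of these cells with probability at most
$$\left(1-\frac1{\ell^2u_j}\right)^{\ell^4u_j}\le\exp(-\ell^2),$$
and otherwise stage $j+1$ has a heavy region. Hence the algorithm succeeds with probability at most $\ell\big(n\exp(-\frac{n}{2\ell^2})+\exp(-\ell^2)\big)=o(1)$.
\end{proof}

\end{document}
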